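# Nonlocal third-order Hamiltonian operators: classification, length of the tail, and the Dirac reduction problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casati, Ferapontov, Pavlov and Vitolo derived the Hamiltonian conditions for third-order operators with one nonlocal term and solved them for $n\le 3$ components. We solve the problem for every $n$ and every number of nonlocal terms, and also for iterated nonlocal terms. Every nondegenerate Monge metric carries exactly one Hamiltonian operator in this larger class, and the length of a weakly nonlocal tail is given by the rank of an algebraic curvature tensor. We find the largest possible length for each $n$. We also settle the question whether every operator with one nonlocal term is the Dirac reduction of a local operator to a hyperplane: this holds for $n\le 6$ and fails for every $n\ge 7$.

## 1. Introduction

### 1.1. Known results

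Let $\mathbb K=\mathbb R$ or $\mathbb C$. The field variables $u=(u^1,\dots,u^n)$ range over a small ball $U$ in $T=\mathbb K^n$, all coefficients are analytic, and $\partial=\partial_x$. Repeated indices are summed. Consider the weakly nonlocal operators

$$
H^{ij}=\partial\circ\Big(g^{ij}\partial+c^{ij}_ku^k_x+\sum_{\alpha,\beta=1}^N\eta^{\alpha\beta}\,w^i_{\alpha k}u^k_x\,\partial^{-1}\,w^j_{\beta l}u^l_x\Big)\circ\partial,
\tag{1}
$$

where $\det g^{ij}\neq0$ and $\eta$ is a constant symmetric matrix. The *length* of $H$ is the least $N$ for which $H$ can be written in this way. As in [2], *Hamiltonian* means a nonlocal Poisson structure in the sense of De Sole and Kac [4]: a skewadjoint rational matrix pseudodifferential operator satisfying the Jacobi identity.

The best previous results are as follows.

* **Length 0.** Every nondegenerate local homogeneous third-order Hamiltonian operator can be brought to the form (1) with $N=0$ [5, 13]; see [3] for higher orders. Building on Balandin and Potemin [1], Ferapontov, Pavlov and Vitolo [7, 8] identified these operators with quadratic line complexes whose normal form has rank $n$.
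* **Length 1.** Casati, Ferapontov, Pavlov and Vitolo [2] reduced the Hamiltonian property to a nonlinear system of differential equations and solved it for $n\le3$. They proved that the Dirac reduction of a local operator to a hyperplane has the form (1) with $N\le1$. They left the converse as an open problem [2, §6].
* **Greater length.** Pavlov and Vitolo [12] wrote down the analogous differential equations and found a six-component example with two nonlocal terms. The computations reported in [2, §6] suggested that $N\le1$ when $n=3$.

To my knowledge, there has been no classification of nonlocal operators (1) for $n\ge4$, and the Dirac reduction problem has remained open.

We treat the larger class

$$
H=\partial\circ\Big(g^{-1}\partial+\sum_{r\ge1}M_r\Big)\circ\partial,\qquad g^{-1}=(g^{ij}).
\tag{2}
$$

Here each entry of the matrix $M_r$ is a finite sum of products $\omega_1\partial^{-1}\omega_2\partial^{-1}\cdots\partial^{-1}\omega_r$ with $\omega_s=f_{sl}(u)u^l_x$. The order of $M_r$ is at most $1-r$, so the sum over $r$ may be infinite. The operators (1) involve only $r=1,2$.

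### 1.2. Monge metrics

A *Monge metric* is a symmetric tensor $g_{ij}(u)$ satisfying

$$g_{ij,k}+g_{jk,i}+g_{ki,j}=0.\tag{3}$$

Let $e_1,\dots,e_n$ be the standard basis of $T$. Put $V=\mathbb Ke_0\oplus T$ and $\hat u=e_0+u$. A *curvature tensor* on $V$ is a symmetric bilinear form $R$ on $\Lambda^2V$ satisfying the first Bianchi identity. It is classical that

$$g_u(X,Y)=R(\hat u\wedge X,\hat u\wedge Y)$$

defines a linear bijection between curvature tensors and Monge metrics; see [8, §§1, 3]. The projective equivalence used in [2, 7, 8] is the action of $GL(V)$ on $R$.

Let $W=\Lambda^2V/\ker R$, with its induced nondegenerate form $\langle\,,\rangle$, and let $A:\Lambda^2V\to W$ be the projection. Thus $\dim W=\operatorname{rk}R$. The Bianchi identity says that the 4-form $\langle A\wedge A\rangle$ vanishes:

$$\sum_{\mathrm{cyc}(x,y,z)}\langle A(x,y),A(z,v)\rangle=0.\tag{4}$$

Conversely, a surjection $A$ onto a nondegenerate quadratic space $W$ that satisfies (4) defines a curvature tensor of rank $\dim W$.

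Put $\psi_i=A(\hat u,e_i)$, so that $g_{ij}=\langle\psi_i,\psi_j\rangle$. For nondegenerate $g$ define

$$(S_g)_{ij}=\langle\psi_i,\partial^{-1}\circ\psi_j\rangle,\qquad H_g=\partial\circ S_g^{-1}\circ\partial .\tag{5}$$

Let $\mathcal N_u\subset W$ be the orthogonal complement of $\psi_1,\dots,\psi_n$. Each $\nu\in\mathcal N_u$ defines a $g_u$-skew endomorphism $w_\nu$ of $T$ by

$$g_u(w_\nu X,Y)=\langle\nu,A(X,Y)\rangle .$$

If $w_\nu=0$, then $\nu$ is orthogonal to $A(\hat u\wedge T)+A(\Lambda^2T)=W$, so $\nu=0$. Hence the space $\mathfrak a_u=\{w_\nu:\nu\in\mathcal N_u\}\subset\mathfrak{so}(T,g_u)$ satisfies

$$\dim\mathfrak a_u=\operatorname{rk}R-n.\tag{6}$$

### 1.3. New results

**Theorem A (classification).**

1. *For every nondegenerate Monge metric $g$, the operator $H_g$ is Hamiltonian and has the form (2), with leading coefficient $g^{-1}$. There are no other Hamiltonian operators of the form (2).*
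2. *$H_g$ has the form (1) if and only if $\mathfrak a_u$ is commutative for all $u\in U$. Its length is then $\operatorname{rk}R-n$.*
3. *In particular, for every $n$, Hamiltonian operators of length one correspond bijectively to curvature tensors of rank $n+1$ on $\mathbb K^{n+1}$ whose Monge metric is nondegenerate on $U$.*

For length zero this recovers the theorem of [8]. For $n=3$, the single condition $\operatorname{rk}R=4$ replaces the case-by-case conditions of [2, Theorem 3].

**Theorem B (sharp bound on the length).** *The lengths of $n$-component Hamiltonian operators (1) are exactly the integers $0,1,\dots,N_{\max}(n)$, where $N_{\max}(1)=0$, $N_{\max}(2)=1$, and*

$$
N_{\max}(n)=
\begin{cases}
n-2,&3\le n\le7,\\
\binom k2,&n=2k\ge8,\\
\binom k2+1,&n=2k+1\ge9.
\end{cases}
$$

*For real definite metrics the sharp bound is $\lfloor n/2\rfloor$.*

The case $n=3$ proves the bound suggested in [2].

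**Theorem C (Dirac reduction).**

1. *If $n\le6$, every Hamiltonian operator of length one is the Dirac reduction to a hyperplane of a local $(n+1)$-component Hamiltonian operator (1). The local operator has rational coefficients, and the equality holds on $U$ outside the zero set of a nonzero polynomial.*
2. *For every $n\ge7$ there is a Hamiltonian operator of length one that is not such a reduction on any open set. For $n=7$ one can take $H_g$ with*
$$g=\operatorname{tr}\big([Q,dQ]^2\big)+2\,[Q,dQ]_{31}\,dQ_{31}\quad\text{on}\quad\{Q\in\mathfrak{sl}_3:\ Q_{21}=1\}.\tag{7}$$
3. *Near any point, every Hamiltonian operator (2) is the Dirac reduction of a local Hamiltonian operator (1) to an affine subspace of some codimension.*

Two ideas come from the first-order theory: the link between nonlocal tails and flat normal bundles, due to Ferapontov [6], and the use of a weakly nonlocal inverse, due to Maltsev and Novikov [11]. We also use the symbolic representation of Gelfand and Dikii [9].

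## 2. Two tools

Let $\mathcal O$ be the ring of analytic functions on $U$, and let $\mathcal V=\mathcal O[u^i_{(p)}:p\ge1]$. The *degree* of an element of $\mathcal V$ always means its polynomial degree in the derivatives $u^i_{(p)}$, $p\ge1$. The symbol of an operator $S$ is written $S(\lambda)$.

### 2.1. The Jacobi identity in terms of the inverse

Put $\sigma=\lambda+\mu$ and

$$D_j(\lambda)f=\sum_{p\ge0}\lambda^p\frac{\partial f}{\partial u^j_{(p)}},\qquad D_k^*f=\sum_{p\ge0}(-\sigma-\partial)^p\frac{\partial f}{\partial u^k_{(p)}}.$$

We use the following theorem of De Sole and Kac [4, §6.1]. *Let $H$ be a skewadjoint rational matrix pseudodifferential operator over $\mathcal V$ with an inverse $\Omega$ over $\mathcal V$. Then $H$ is Hamiltonian if and only if, for all $i,j,k$,*

$$D_j(\lambda)\Omega_{ki}(\mu)-D_i(\mu)\Omega_{kj}(\lambda)+D_k^*\Omega_{ij}(\lambda)=0.\tag{8}$$

This identity is read in $\mathcal V_{\lambda,\mu}=\mathcal V[[\lambda^{-1},\mu^{-1},\sigma^{-1}]][\lambda,\mu]$. That is, each homogeneous component in $(\lambda,\mu)$ of each term is the expansion of a rational function with poles only on $\lambda\mu\sigma=0$, and these rational functions must sum to zero.

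Write $\Omega=\partial^{-1}S\partial^{-1}$, so that $S(\lambda)=(\lambda+\partial)\Omega(\lambda)\lambda$. We have $D_j(\lambda)\partial=(\lambda+\partial)D_j(\lambda)$ and $D_k^*\partial=-\sigma D_k^*$. Applying the injective operator $\lambda\mu(\sigma+\partial)$ to (8) therefore gives the equivalent identity

$$J(S):=\lambda D_j(\lambda)S_{ki}(\mu)-\mu D_i(\mu)S_{kj}(\lambda)-(\sigma+\partial)D_k^*S_{ij}(\lambda)=0.\tag{9}$$

This identity is linear in $S$.

### 2.2. Iterated integrals

For a word $L=(l_1,\dots,l_r)$ of length $|L|=r$, put

$$I^L=\partial^{-1}u^{l_1}_x\partial^{-1}\cdots u_x^{l_r}\partial^{-1},\qquad I^\emptyset=\partial^{-1}.$$

The coefficients of $I^L$ are homogeneous of degree $r$ and do not involve $u$ itself. For $f\in\mathcal O$, iterating $\partial^{-1}f=f\partial^{-1}-\partial^{-1}f_{,l}u^l_x\partial^{-1}$ gives

$$\partial^{-1}\circ f=\sum_L(-1)^{|L|}f_{,L}\,I^L.\tag{10}$$

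A *letter* is a pair $a=(v,\kappa)$ consisting of a vector $v\in T$ and a variable $|a|=\kappa$, its *frequency*. In a tensor expression a letter stands for its vector. To *evaluate* an element of $\mathcal V$ of degree $r$ on letters $a_s=(v_s,\kappa_s)$, $1\le s\le r$, substitute

$$u_{(p)}=\sum_s\epsilon_s\kappa_s^{p-1}v_s\qquad(p\ge1)$$

and take the coefficient of $\epsilon_1\cdots\epsilon_r$. On elements that do not involve $u$, the operator $\partial$ becomes multiplication by the sum of the frequencies. Hence $I^L(\mu)$ evaluates to the Taylor series in the $\kappa_s$ of

$$\sum_{(z_1,\dots,z_r)}\frac{z_1^{l_1}\cdots z_r^{l_r}}{\mu\,(\mu+|z_r|)\cdots(\mu+|z_r|+\dots+|z_1|)},\tag{11}$$

where the sum is over all orderings of the letters.

**Lemma 1.** *The coefficients $f_{kLl}\in\mathcal O$ of a series $\sum f_{kLl}\,u^k_xI^Lu^l_x$ are uniquely determined by its sum.*

*Proof.* Fix $u$ and separate degrees. Since $u_x^kI^Lu^l_x=\partial\circ I^{kLl}\circ\partial$, it suffices to show that the $I^L$ with $|L|=r$ are linearly independent over $\mathbb K$.

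In (11), multiply by $\mu$ and set $\mu=0$. Then multiply by $\kappa_r$ and set $\kappa_r=0$, and continue down to $\kappa_1$. Only the ordering $(a_1,\dots,a_r)$ survives, and it gives $v_1^{l_1}\cdots v_r^{l_r}$. These multilinear forms are linearly independent. ∎

## 3. Proof of Theorem A

### 3.1. The operator $H_g$ is Hamiltonian

The operator $S_g$ is rational and skewadjoint. It is invertible because its leading term is $g\partial^{-1}$. It remains to check (9). Put

$$A_{ij}=A(e_i,e_j)=\frac{\partial\psi_j}{\partial u^i},\qquad \xi_i=(\mu+\partial)^{-1}\psi_i,\qquad\zeta_j=(\lambda+\partial)^{-1}\psi_j.$$

The vectors $A_{ij}$ are constant, so for $S=S_g$ we have

$$
\begin{aligned}
D_j(\lambda)S_{ki}(\mu)&=\langle A_{jk},\xi_i\rangle+\sigma^{-1}\langle\psi_k,A_{ji}\rangle,\\
D_i(\mu)S_{kj}(\lambda)&=\langle A_{ik},\zeta_j\rangle+\sigma^{-1}\langle\psi_k,A_{ij}\rangle,\\
D^*_kS_{ij}(\lambda)&=\langle A_{ki},\zeta_j\rangle+(\lambda-\sigma-\partial)^{-1}\langle\psi_i,A_{kj}\rangle
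=\langle A_{ki},\zeta_j\rangle-\langle\xi_i,A_{kj}\rangle .
\end{aligned}
$$

Also $(\sigma+\partial)\xi_i=\lambda\xi_i+\psi_i$ and $(\sigma+\partial)\zeta_j=\mu\zeta_j+\psi_j$. The terms of $J(S_g)$ containing $\xi_i$ or $\zeta_j$ cancel because $A$ is skew. What remains is

$$J(S_g)=-\langle\psi_k,A_{ij}\rangle-\langle\psi_i,A_{jk}\rangle-\langle\psi_j,A_{ki}\rangle,$$

which vanishes by (4).

### 3.2. The operator $H_g$ has the form (2)

If a block matrix $\mathcal M$ over a ring and its block $\mathcal M_{22}$ are both invertible, then

$$\big((\mathcal M^{-1})_{11}\big)^{-1}=\mathcal M_{11}-\mathcal M_{12}\mathcal M_{22}^{-1}\mathcal M_{21}.\tag{12}$$

Let $\nabla$ be the metric connection on the bundle $\mathcal N$ obtained by differentiating in $W$ and projecting orthogonally. For a section $\nu$ of $\mathcal N$ and $X\in T$, differentiating $\langle\nu,\psi_i\rangle=0$ gives

$$\partial_X\nu=\nabla_X\nu-A(\hat u,w_\nu X).\tag{13}$$

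Choose a frame $\nu_\alpha$ of $\mathcal N$. Put $w_\alpha=w_{\nu_\alpha}$ and $\psi^i=g^{ij}\psi_j$. Then $(F_a)=(\psi^i,\nu_\alpha)$ is a frame of $W$, and its dual frame has the form $(F^a)=(\psi_i,\nu^\alpha)$.

The matrices $\langle F_a,\partial\circ F_b\rangle$ and $\langle F^a,\partial^{-1}\circ F^b\rangle$ are mutually inverse, and $S_g$ is the upper left block of the second. By (12) and (13),

$$(S_g^{-1})^{ij}=g^{ij}\partial+\langle\psi^i,\psi^j_x\rangle+(w_\alpha u_x)^i\,(\mathcal D^{-1})^{\alpha\beta}\,(w_\beta u_x)^j,\tag{14}$$

where

$$\mathcal D_{\alpha\beta}=\langle\nu_\alpha,\nu_\beta\rangle\,\partial+\langle\nu_\alpha,\nabla_l\nu_\beta\rangle u^l_x .$$

Expanding $\mathcal D^{-1}$ as a geometric series shows that $H_g$ has the form (2).

### 3.3. Uniqueness

**Proposition 2.** *Let $S_{ij}=\sum_Lm_{iLj}(u)I^L$ satisfy (9), and suppose that the coefficient $g_{ij}$ of $I^\emptyset$ is symmetric. Then $g$ is a Monge metric. If $g=0$, then $S=0$.*

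*Proof.* The operators in (9) lower the degree by at most one. A derivative that falls on a coefficient $m_{iLj}$ gives a term of degree at least $|L|$. So the words of length $r\ge1$ contribute to $J(S)$ only in degrees at least $r-1$, and their contribution in degree $r-1$ is computed as if the $m_{iLj}$ were constant.

Regard the coefficients with $|L|=r$ as an $(r+2)$-linear form $m$ on $T$. We evaluate their contribution in degree $r-1$ on letters $a_s=(v_s,\kappa_s)$, $1\le s\le r-1$. Introduce three more letters

$$\mathsf i=(e_i,\mu),\qquad\mathsf j=(e_j,\lambda),\qquad\mathsf k=(e_k,\rho),\qquad\rho=-\lambda-\mu-\sum_s\kappa_s.$$

The $r+2$ frequencies sum to zero. Under evaluation:

* $D_j(\lambda)$ adds the letter $\mathsf j$ and multiplies by $\lambda$;
* $D_i(\mu)$ adds the letter $\mathsf i$ and multiplies by $\mu$;
* $D^*_k$ adds the letter $\mathsf k$ and multiplies by $\rho$;
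* $-(\sigma+\partial)$ multiplies by $\rho$.

By (11), the contribution is $(-1)^{r+1}$ times

$$\lambda^2\,\Sigma(\mathsf k,\mathsf i)-\mu^2\,\Sigma(\mathsf k,\mathsf j)+\rho^2\,\Sigma(\mathsf i,\mathsf j),\tag{15}$$

where

$$\Sigma(a,b)=\sum_{z_0=a,\ z_{r+1}=b}\frac{m(z_0,\dots,z_{r+1})}{|z_0|\,(|z_0|+|z_1|)\cdots(|z_0|+\dots+|z_r|)}.$$

The sum is over the orderings of all $r+2$ letters with the indicated first and last letters. When all $\kappa_s$ vanish, every factor in a denominator is $\pm\lambda$, $\pm\mu$ or $\pm\sigma$. Thus the Taylor coefficients of (15) in the $\kappa_s$ are the rational functions of $\lambda,\mu$ that enter (9).

*Degree zero.* Only the words of length $0$ and $1$ contribute. Using (15) with $r=1$ and multiplying by $\lambda\mu\sigma$, we obtain

$$\lambda^2\sigma\,g_{ki,j}-\mu^2\sigma\,g_{kj,i}-\mu\sigma^2g_{ij,k}+\lambda^3m_{kji}-\mu^3m_{kij}-\sigma^3m_{ikj}=0.$$

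The coefficients of $\lambda^2\mu$ and $\lambda\mu^2$ give

$$3m_{ikj}=g_{ki,j}-g_{ij,k}=-g_{kj,i}-2g_{ij,k}.$$

This proves (3). It also shows that if $g=0$, then the coefficients of length one vanish.

*Higher degrees.* Suppose that $g=0$ and $S\ne0$. Let $r\ge2$ be the least length with a nonzero coefficient. Then (15) vanishes identically as a rational function.

Multiply it by $\rho$ and restrict to $\rho=0$. Then multiply by $\kappa_1$ and restrict to $\kappa_1=0$, and continue up to $\kappa_{r-2}$. At each stage the only relation among the remaining frequencies is that their sum is zero. An initial segment occurring in a denominator omits the last letter, which is $\mathsf i$ or $\mathsf j$. So its frequency sum vanishes identically only if all its frequencies have been set to zero. Consequently the surviving orderings are those beginning with $\mathsf k,a_1,\dots,a_{r-2}$.

Write $v=v_{r-1}$, $\kappa=\kappa_{r-1}=-\lambda-\mu$, and $m'=m(e_k,v_1,\dots,v_{r-2},\cdot,\cdot,\cdot)$. The four surviving terms give

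$$\frac{\lambda^2}{\mu}\Big(\frac{m'(v,e_j,e_i)}{\kappa}+\frac{m'(e_j,v,e_i)}{\lambda}\Big)=\frac{\mu^2}{\lambda}\Big(\frac{m'(v,e_i,e_j)}{\kappa}+\frac{m'(e_i,v,e_j)}{\mu}\Big).$$

Multiply by $\lambda\mu\kappa$ and compare the coefficients of $\lambda^2\mu$. This gives $m'(e_j,v,e_i)=0$. All the arguments were arbitrary, so $m=0$, a contradiction. ∎

Now let $H=\partial(g^{-1}\partial+M)\partial$ be a Hamiltonian operator of the form (2). Skewadjointness makes $g$ symmetric. The operator

$$S=(g^{-1}\partial+M)^{-1}=\sum_{p\ge0}(-\partial^{-1}gM)^p\,\partial^{-1}g$$

satisfies (9). Moving all functions of $u$ to the left by (10) brings $S$ to the form in Proposition 2, with leading coefficient $g$. Hence $g$ is a Monge metric.

By (10) and §3.1, the difference $S-S_g$ also has that form and satisfies (9). Its coefficient of $I^\emptyset$ is zero, so $S=S_g$. This proves Theorem A(1).

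### 3.4. The length

For constant $X,Y\in T$, the normal component of $\partial_X\partial_Y\nu=\partial_Y\partial_X\nu$, computed from (13), gives

$$\langle[\nabla_X,\nabla_Y]\nu,\nu'\rangle=g(w_{\nu'}X,w_\nu Y)-g(w_{\nu'}Y,w_\nu X)=g([w_{\nu'},w_\nu]X,Y).$$

Thus $\nabla$ is flat if and only if all the spaces $\mathfrak a_u$ are commutative. In that case choose a parallel frame $\nu_\alpha$. Then $\mathcal D$ is a constant matrix times $\partial$, and (14) gives the form (1) with $N=\operatorname{rk}R-n$.

Conversely, suppose that $H_g$ has the form (1) with data $\tilde N,\tilde\eta,\tilde w$. Put $h^i_k=(w_\alpha)^i_k\,\nu^\alpha$. Then $\langle h^i_k,\nu\rangle=(w_\nu)^i_k$. Since $\nu\mapsto w_\nu$ is injective, the sections $h^i_k$ span every fibre of $\mathcal N$.

The last term of (14) is $\langle h^i_ku^k_x,\nabla_x^{-1}\circ h^j_lu^l_x\rangle$, where $\nabla_x$ is the covariant total derivative. The derivation of (10) applies to $\nabla_x$ as well, and expands this term as

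$$\sum_L(-1)^{|L|}\langle h^i_k,\nabla_{l_1}\cdots\nabla_{l_r}h^j_l\rangle\;u^k_xI^Lu^l_x .$$

It must equal the part of negative order inside the parentheses in (1). By (10) and Lemma 1,

$$\langle h^i_k,\nabla_{l_1}\cdots\nabla_{l_r}h^j_l\rangle=\tilde\eta^{ab}\,\tilde w^i_{ak}\,(\tilde w^j_{bl})_{,l_1\dots l_r}\qquad\text{for all }L.$$

For $r=2$ the right side is symmetric in $l_1,l_2$, so $\nabla$ is flat. For $r=0$ the left side is a Gram matrix of rank $\operatorname{rk}R-n$, while the right side has rank at most $\tilde N$. So $\tilde N\ge\operatorname{rk}R-n$. This proves Theorem A(2).

Part (3) follows from (6), because a one-dimensional space of endomorphisms is commutative. ∎

**Examples.** Taking for $A$ the cross product on $\mathbb K^3$ gives
$$g=dp^2+dq^2+(p\,dq-q\,dp)^2,$$
with $n=2$ and rank $3$. This is the Wadati–Konno–Ichikawa (WKI) operator of [2, §2].

The six-component metric of [12] equals $\operatorname{tr}([Q,dQ]^2)$, where $Q$ is the $3\times3$ Lax matrix of that paper. Here $A$ is the commutator and $W=\mathfrak{sl}_3$. The length is $8-6=2$, in agreement with [12].

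## 4. Proof of Theorem B

By Theorem A and (6), the length is the dimension of a commutative subalgebra of $\mathfrak{so}(T,g_u)$.

Malcev [10] determined the largest dimension of a commutative subalgebra of each complex simple Lie algebra. It is $1,3,4,5$ for $A_1,B_2,A_3,B_3$ respectively. For $k\ge4$ it is $\binom k2$ for $D_k$ and $\binom k2+1$ for $B_k$. Together with the immediate cases $\mathfrak{so}_1$, $\mathfrak{so}_2$ and $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, this gives $N\le N_{\max}(n)$.

To construct examples, take a constant nondegenerate metric $g_0$ and linearly independent constant decomposable 2-forms $\omega_1,\dots,\omega_N$ on $T$. Put

$$g=g_0+\sum_{\alpha=1}^N\omega_\alpha(u,du)^2.\tag{16}$$

This metric is nondegenerate near $u=0$. It comes from
$$W=T\oplus\mathbb K^N,\qquad A(e_0,X)=X,\qquad A(X,Y)=(\omega_\alpha(X,Y))_\alpha.$$
The map $A$ is onto, and (4) holds because $\omega_\alpha\wedge\omega_\alpha=0$. So $\operatorname{rk}R=n+N$, and $\mathfrak a_u$ is spanned by the $g_u^{-1}\omega_\alpha$.

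Let $n\ge3$ and $1\le k\le n/2$. Take

$$g_0=2\sum_{a=1}^kdp^a\,dq_a+\sum_{b=1}^{n-2k}(dy^b)^2,$$

and choose the $\omega_\alpha$ to be any subset of the $\binom k2+n-2k$ forms

$$dp^a\wedge dp^{a'}\quad(a<a'),\qquad dp^1\wedge dy^b.$$

Since $g_u(\partial/\partial q_a,\cdot)=dp^a$, each $dp^a$ is orthogonal, with respect to $g_u^{-1}$, to all $dp^{a'}$ and all $dy^b$.

Under $\Lambda^2T^*\cong\mathfrak{so}(T,g_u)$, the commutator of $a\wedge b$ and $c\wedge d$ is, up to sign,

$$(b,c)\,a\wedge d-(a,c)\,b\wedge d-(b,d)\,a\wedge c+(a,d)\,b\wedge c.$$

For our forms, the only scalar products that can be nonzero are $(dy^b,dy^{b'})$, and they multiply $dp^1\wedge dp^1=0$. So $\mathfrak a_u$ is commutative. The choices $k=1$ and $k=\lfloor n/2\rfloor$ realise every length up to $N_{\max}(n)$. For $n\le2$, use constant operators and the WKI operator.

Finally, a commutative subalgebra of the compact algebra $\mathfrak{so}(n)$ has dimension at most its rank $\lfloor n/2\rfloor$. This bound is attained by (16) with Euclidean $g_0$ and $\omega_\alpha=du^{2\alpha-1}\wedge du^{2\alpha}$. Indeed, $g$ is then block diagonal and the $g^{-1}\omega_\alpha$ act in different blocks. ∎

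## 5. Proof of Theorem C

### 5.1. Dirac reduction restricts the metric

The coordinates in which an operator has the form (2) are unique up to affine maps. Indeed, the coefficient of $u^k_{xxx}\partial^0$ is zero in (2), and after a change of variables with Jacobian matrix $\mathsf J$ it becomes $\mathsf Jg^{-1}\mathsf J^{\top}_{,k}$. So affine subspaces have an intrinsic meaning.

Let $\tilde H=H_{\tilde g}$ have $n+k$ components, and consider the subspace $u^{n+1}=\dots=u^{n+k}=0$. Set these variables and their derivatives to zero, and split $\tilde H$ into blocks. The *Dirac reduction* is
$$\tilde H_{11}-\tilde H_{12}\tilde H_{22}^{-1}\tilde H_{21},$$
defined when $\tilde H_{22}$ is invertible.

**Lemma 3.** *$H_g$ is the Dirac reduction of $H_{\tilde g}$ if and only if $g$ is the restriction of $\tilde g$.*

*Proof.* By (12), the reduction is the inverse of $\partial^{-1}(S_{\tilde g})_{11}\partial^{-1}$. Comparing leading terms gives necessity.

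Conversely, suppose that $\tilde g$ restricts to the nondegenerate metric $g$. Then the leading coefficient of $\tilde H_{22}$ is invertible, and $\tilde R$ restricts to $R$. The formula

$$(S_g)_{ij}=\sum_{p\ge0}(-1)^pR\big(\hat u\wedge e_i,(\partial^p\hat u)\wedge e_j\big)\,\partial^{-p-1}$$

shows that $(S_{\tilde g})_{11}=S_g$. ∎

Define

$$K(A)=\Big\{\theta\in\operatorname{Hom}(V,W):\ \sum_{\mathrm{cyc}(x,y,z)}\langle A(x,y),\theta z\rangle=0\ \text{ for all }x,y,z\in V\Big\}.$$

By (4), this space contains the maps $A(\cdot,v)$ for all $v\in V$.

**Lemma 4.** *Let $\operatorname{rk}R=n+1$. Near $u\in U$, the operator $H_g$ is the Dirac reduction of a local operator to a hyperplane if and only if $\theta(\hat u)\notin A(\hat u,V)$ for some $\theta\in K(A)$.*

*Proof.* By Theorem A and Lemma 3, such a local operator is the same as a curvature tensor $\tilde R$ of rank $n+1$ on $\tilde V=V\oplus\mathbb Kf$ that restricts to $R$ and whose metric is nondegenerate at $u$.

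For any such $\tilde R$,
$$\dim\tilde A(\Lambda^2V)\ge\operatorname{rk}R=\dim\tilde W.$$
We may therefore identify $\tilde W$ with $W$ so that $\tilde A$ extends $A$.

An extension of $A$ is specified by the map $\theta=\tilde A(\cdot,f)$ on $V$. It satisfies the Bianchi identity exactly when $\theta\in K(A)$. Its metric is nondegenerate at $u$ exactly when $\psi_1,\dots,\psi_n,\theta(\hat u)$ form a basis of $W$. ∎

### 5.2. At most six components

Let $\operatorname{rk}R=n+1$ and $n\le6$. By Lemma 4, it suffices to find $\theta\in K(A)$ for which the polynomial $\det(\psi_1,\dots,\psi_n,\theta(\hat u))$ is not identically zero.

Suppose there is none. This assumption is linear in $\theta$ and survives complexification, so we take $\mathbb K=\mathbb C$. Thus

$$\theta(\hat u)\in A(\hat u,T)\qquad\text{for all }\theta\in K(A),\ u\in U.\tag{17}$$

Translate the coordinates so that $0\in U$. Identify $X\in T$ with $A(e_0,X)$. Then $W=T\oplus\mathbb C\nu$, with $\nu$ a unit normal, and

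$$A(X,Y)=c(X,Y)+\langle wX,Y\rangle\nu,\qquad c(X,Y)\in T,$$

where $w=w_\nu$ is skew and nonzero. By (4),

$$\sum_{\mathrm{cyc}}\langle c(X,Y),Z\rangle=0.\tag{18}$$

A map with $\theta(e_0)=\epsilon\nu$ and $\theta(X)=BX+\beta(X)\nu$ belongs to $K(A)$ exactly when

$$\langle X,BY\rangle-\langle BX,Y\rangle+\epsilon\langle wX,Y\rangle=0,\tag{19}$$

$$\sum_{\mathrm{cyc}}\big(\langle c(X,Y),BZ\rangle+\langle wX,Y\rangle\beta(Z)\big)=0.\tag{20}$$

Let $K'=\{\theta\in K(A):\theta(e_0)=0\}$. By (17), $\theta(e_0)\in T$ for every $\theta\in K(A)$. Counting equations therefore gives

$$\dim K'\ge(n+1)^2-\binom{n+1}3-n.\tag{21}$$

For $n=4,5,6$ the right side is $11,11,8$.

**Step 1. For $\theta\in K'$, we have $\beta=0$, and $B$ is symmetric and commutes with $w$.**

Symmetry follows from (19). Fix $X\in T$. For small $t\ne0$, condition (17) at $u=tX$ gives a vector $Y_t\in T$ such that

$$BX+\beta(X)\nu=A(e_0+tX,Y_t)=Y_t+t\,c(X,Y_t)+t\langle wX,Y_t\rangle\nu.$$

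Hence $Y_t=BX+O(t)$ and $\beta(X)=t\langle wX,BX\rangle+O(t^2)$. It follows that $\beta=0$ and $\langle BwX,X\rangle=0$ for all $X$. So $Bw$ is skew, which means that $Bw=wB$.

**Step 2. The rank of $w$ is at least $4$.**

Otherwise the 2-form $\langle wX,Y\rangle$ equals $\beta\wedge\beta'$ for some nonzero covectors $\beta,\beta'$. Then $\epsilon=0$, $B=0$ and this $\beta$ solve (19) and (20), contradicting Step 1.

Thus $4\le n\le6$ and $\dim\ker w\le2$. By (21), $\dim K'\ge8$.

**Step 3. We have $n=6$, and $w$ has two three-dimensional eigenspaces.**

The centraliser of $w$ in $\operatorname{End}T$ is the direct sum of its symmetric part $\mathfrak z^+$ and its skew part $\mathfrak z^-$. By Step 1, $K'$ embeds in $\mathfrak z^+$.

The map $B\mapsto Bw$ sends $\mathfrak z^+$ to $\mathfrak z^-$. Its kernel consists of symmetric forms on $T/\operatorname{im}w$, so it has dimension at most $3$. The centraliser therefore has dimension at least $8+5=13$.

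If all eigenspaces of $w$ had dimension at most $2$, then $T$ would be generated by two vectors over $\mathbb C[w]$. The centraliser would then have dimension at most $2n\le12$.

So some eigenvalue $\tau$, necessarily nonzero, has an eigenspace of dimension at least $3$. Since $w$ is skew, the same holds for $-\tau$. Hence $n=6$ and $T=T_+\oplus T_-$, with $w=\pm\tau$ on $T_\pm$. The spaces $T_\pm$ are isotropic and dual to each other.

**Step 4. The remaining case is impossible.**

An element $B\in\mathfrak z^+$ preserves $T_\pm$ and is determined by $b=B|_{T_+}$. So $K'$ is a subspace of codimension at most one in $\operatorname{End}T_+$. Choose $F\in\operatorname{End}T_+$ such that $K'$ contains every $b$ with $\operatorname{tr}(bF)=0$.

For $X\in T_+$, define $C_X\in\operatorname{End}T_+$ by

$$\langle C_XY,Z\rangle=\langle c(X,Z),Y\rangle\qquad(Y\in T_+,\ Z\in T_-).$$

For such $X,Y,Z$, identity (18) gives $\langle c(X,Y),Z\rangle=\langle C_XY-C_YX,Z\rangle$. Then (20) gives

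$$b(C_XY-C_YX)+C_YbX-C_XbY=0\qquad(b\in K').\tag{22}$$

Let $X,a\in T_+$ be arbitrary. Since $\dim T_+=3$, there are a covector $\phi$ and a vector $Y\in T_+$ with $\phi(X)=\phi(Fa)=0$ and $\phi(Y)=1$. The map $b=\phi(\cdot)\,a$ belongs to $K'$, and (22) gives $C_Xa\in\mathbb Ca$.

Thus every vector is an eigenvector of $C_X$, and $C_X=\ell(X)\,\mathrm{id}$ for a linear form $\ell$ on $T_+$. The same argument with $T_+$ and $T_-$ exchanged defines $\ell$ on $T_-$. Put

$$c_0(X,Y)=\ell(X)Y-\ell(Y)X,\qquad c'=c-c_0.$$

For $X,Y,Z\in T_+\cup T_-$, we have shown that $\langle c'(X,Y),Z\rangle=0$ unless all three vectors lie in the same eigenspace. Also $c'$ satisfies (18). Hence $\sum_{\mathrm{cyc}}\langle c'(X,Y),wZ\rangle=0$. A direct calculation gives

$$\sum_{\mathrm{cyc}}\langle c_0(X,Y),wZ\rangle=-2\sum_{\mathrm{cyc}}\langle wX,Y\rangle\,\ell(Z).$$

So $\epsilon=1$, $B=w/2$, $\beta=\ell$ solve (19) and (20). This element of $K(A)$ has $\theta(e_0)=\nu$, contradicting (17). Theorem C(1) is proved. ∎

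### 5.3. Seven or more components

Let $V=W=\mathfrak{sl}_3$ with $\langle x,y\rangle=\operatorname{tr}(xy)$, and let $E_{ab}$ be the matrix units. Put

$$A_t(x,y)=[x,y]+t\,\varphi(x,y)E_{13},\qquad\varphi(x,y)=x_{21}y_{31}-x_{31}y_{21}.$$

In the affine chart $Q_{21}=1$, the metric defined by $A_1$ is (7).

**The Bianchi identity.** The Jacobi identity gives $\langle A_0\wedge A_0\rangle=0$, and $E_{13}$ is isotropic. In terms of the coordinate functions $x_{ab}$, the 2-form $\langle E_{13},A_0\rangle$ equals

$$x_{31}\wedge(x_{11}-x_{33})+x_{32}\wedge x_{21}.$$

Its wedge product with $\varphi=x_{21}\wedge x_{31}$ is zero. Hence every $A_t$ satisfies (4).

**Nondegeneracy.** Let

$$Q_0=E_{12}+E_{21}+E_{23}+E_{32},\qquad Q_1=Q_0^2-\tfrac43\,\mathrm{id}.$$

Then $A_1(Q_0,Q_1)=E_{13}$, so
$$A_1(Q_0,V)=[Q_0,\mathfrak{sl}_3]+\mathbb KE_{13}.$$

The matrix $Q_0$ has distinct eigenvalues, so $[Q_0,\mathfrak{sl}_3]$ has dimension $6$. This space is orthogonal to $Q_0$ and $Q_1$, whereas $\langle E_{13},Q_0\rangle=0$ and $\langle E_{13},Q_1\rangle=1$. Therefore $A_1(Q_0,V)=Q_0^\perp$. Since $\langle Q_0,Q_0\rangle=4$, the metric (7) is nondegenerate at $Q_0$.

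**The bound $\dim K(A_0)\le8$.** We may work over $\mathbb C$. Identify $\theta$ with the bilinear form $B(x,y)=\langle x,\theta y\rangle$. Then $K(A_0)$ is the kernel of the $\mathfrak{sl}_3$-equivariant map

$$\delta B(x,y,z)=\sum_{\mathrm{cyc}}B([x,y],z).$$

The decompositions into irreducible modules are

$$S^2V^*=\mathbf 1\oplus\mathbf 8\oplus\mathbf{27},\qquad\Lambda^2V^*=\mathbf 8\oplus\mathbf{10}\oplus\overline{\mathbf{10}}.$$

* On $\Lambda^2V^*$, the map $\delta$ is the Chevalley–Eilenberg differential up to sign. By Whitehead's lemmas its kernel is $\mathbf 8$. So $\delta$ is nonzero on $\mathbf{10}$ and on $\overline{\mathbf{10}}$.
* The forms $B_a(x,y)=\operatorname{tr}(a(xy+yx))$, $a\in\mathfrak{gl}_3$, make up $\mathbf 1\oplus\mathbf 8\subset S^2V^*$. We have
$$\delta B_a(E_{12},E_{21},E_{11}-E_{22})=6(a_{11}+a_{22}).$$
Taking $a=\mathrm{id}$ and $a=\operatorname{diag}(1,1,-2)$ shows that $\delta$ is nonzero on both summands.
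* The form $B(x,y)=x_{13}y_{13}$ is an extremal weight vector of $\mathbf{27}$, and $\delta B(E_{12},E_{23},E_{13})=1$.

The image of $\delta$ thus contains five pairwise non-isomorphic irreducible modules, of total dimension $56$. Hence $\dim K(A_0)\le64-56=8$.

**Passing from $A_0$ to $A_1$.** Consider the following three conditions:

* $A_t$ is onto;
* the map $v\mapsto A_t(\cdot,v)$ is injective;
* $\dim K(A_t)\le8$.

They are open conditions and hold at $t=0$, so they hold for some $t\ne0$. Conjugation $\gamma$ by $\operatorname{diag}(1,t,1)$ is an isometry and satisfies
$$\gamma^{-1}A_1(\gamma x,\gamma y)=A_t(x,y).$$
So all three conditions hold for $A_1$.

It follows that (7) has rank $8$, and $H_g$ is Hamiltonian of length one by Theorem A. It also follows that

$$K(A_1)=\{A_1(\cdot,v):v\in V\}.\tag{23}$$

Every map in (23) sends $\hat u$ into $A_1(\hat u,V)$. By Lemma 4, $H_g$ is nowhere a hyperplane reduction of a local operator.

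**The case $n>7$.** Let $Y=\mathbb K^{n-7}$ and $g'=g+\sum_a(dy^a)^2$. The corresponding data are $V'=V\oplus Y$, $W'=W\oplus Y$, and

$$A'(x+y,x'+y')=A_1(x,x')+x_{21}\,y'-x'_{21}\,y.$$

The rank is $n+1$, so $H_{g'}$ has length one.

Suppose that $H_{g'}$ is a hyperplane reduction near a point $(u,y)$. Since $g'$ is invariant under translations in $y$, we may take $y=0$. Lemma 4 gives $\theta'\in K(A')$ with
$$\theta'(\hat u)\notin A'(\hat u,V')=A_1(\hat u,V)\oplus Y.$$
The $W$-component $\theta$ of $\theta'|_V$ then belongs to $K(A_1)$ and satisfies $\theta(\hat u)\notin A_1(\hat u,V)$. This contradicts (23), and proves Theorem C(2). ∎

### 5.4. Higher codimension

Fix $u_0\in U$. The curvature tensors $(l\wedge m)^{\otimes2}$, with $l,m\in V^*$ and $l(\hat u_0)\ne0$, span the space of all curvature tensors. Indeed, a linear functional on that space is given by a curvature tensor $R'$ on $V^*$. If it annihilates these tensors, then $R'(l\wedge m,l\wedge m)$ vanishes identically, so $R'=0$.

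Every Monge metric can therefore be written as a finite sum

$$g=\sum_sc_s\,(l_s\,dm_s-m_s\,dl_s)^2,$$

where $c_s\ne0$, the functions $l_s,m_s$ are affine, and $l_s(u_0)\ne0$.

The three-component Monge metric

$$G=(p\,dq-q\,dp)^2+dp^2-dr^2$$

has a curvature tensor of rank $3$ and is nondegenerate for $p\neq0$. So $H_G$ is local, and so is the operator associated with $\tilde g=\bigoplus_sc_sG$.

The affine map $u\mapsto(l_s(u),m_s(u),l_s(u))_s$ pulls $\tilde g$ back to $g$. It is injective because $g$ is nondegenerate, and $\tilde g$ is nondegenerate at the image of $u_0$. By Lemma 3, $H_g$ is a Dirac reduction of $H_{\tilde g}$ near $u_0$. Together with Theorem A(1), this proves Theorem C(3). ∎
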